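\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,proof,stmaryrd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\If}[3]{\mathsf{if}~#1~\mathsf{then}~#2~\mathsf{else}~#3}
\newcommand{\While}[2]{\mathsf{while}~#1~\mathsf{do}~#2}
\newcommand{\Call}[1]{\mathsf{call}~#1}
\newcommand{\Any}[1]{#1:={?}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\sglt}[1]{\langle #1\rangle}
\newcommand{\dup}[1]{\langle #1\rangle^2}
\newcommand{\chop}{\mathbin{\ast\ast}}
\newcommand{\ev}{\Rightarrow}
\newcommand{\evs}{\stackrel{*}{\Rightarrow}}
\newcommand{\equ}{\Leftrightarrow}
\newcommand{\tri}[3]{\{#1\}~#2~\{#3\}}
\newcommand{\stri}[3]{[#1]~#2~[#3]}
\newcommand{\hd}{\mathit{hd}\,}
\newcommand{\finite}{\mathit{finite}}
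\newcommand{\infinite}{\mathit{infinite}}
\newcommand{\cond}{\mathit{cond}}
\newcommand{\lp}{\mathit{loop}}
\newcommand{\tot}{\mathit{tot}}
\newcommand{\step}{\mathit{step}}
\newcommand{\at}{\mathit{at}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\chain}{\mathit{chain}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}

\title{Hoare Logics for the Infinite Traces of Recursive Programs,\\
With and Without Trace Entailment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakata and Uustalu gave a Hoare logic for the possibly infinite traces of
While programs and proved it sound and complete relative to entailment
between trace predicates. We strengthen their theorem in two ways. First,
we extend it, constructively, to mutual recursion and unbounded
nondeterminism. The corresponding theorem of Gurov and H\"ahnle for
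recursive programs covers finite traces only. Second, we show, classically,
that trace entailment can be eliminated. For postconditions in first-order
interval logic with negation, chop and nested fixed points, we give a sound
and complete logic whose side conditions concern at most one step of
execution. It uses auxiliary variables that hold ordinals, and we determine
their range exactly. The ordinals below $\ck$ are necessary and sufficient
for deterministic programs and the original connectives, and those below
$\delta^1_2$ are necessary and sufficient in general. We also construct the
embedding of total-correctness derivations with relational variants that
Nakata and Uustalu left open.
\end{abstract}

\section{Introduction}

A program that runs forever has no final state, so its specification must
speak about the run itself. Nakata and Uustalu~\cite{NU15} designed a Hoare
logic for this purpose. In their triples $\tri{U}{s}{P}$, the precondition
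$U$ is a predicate on states and the postcondition $P$ is a predicate on
finite or infinite traces. Their main theorem says that, for While, the
derivable triples are exactly the valid ones. Its proof is constructive.

The theorem has two limitations. One is the programming language. Gurov and
H\"ahnle~\cite{GH25} have since given a complete trace logic for recursive
procedures, but only for terminating runs, and they leave infinite runs to
future work. The other is the consequence rule. Both completeness proofs
derive a trace assertion that transcribes the program and then appeal to
the fact that it entails the desired postcondition. This entailment
restates the whole verification problem. Heidler and H\"ahnle~\cite{HH25}
have a calculus for such entailments over finite traces, but it is not
complete.

In this paper we remove both limitations. We first extend the logic of
Nakata and Uustalu to mutually recursive procedures and unbounded
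nondeterminism. Soundness and completeness hold constructively, for
arbitrary predicates on finite and infinite traces. The derived rules used
in the proof also solve a problem from \cite[Sect.~4.3]{NU15}: we transform
total-correctness derivations with relational variants directly into
trace-based derivations.

Our main result is a complete logic without trace entailments. Its
postconditions are formulas with arithmetical atoms, Boolean connectives,
quantifiers, chop and arbitrarily nested fixed points. These express the
connectives of both \cite{NU15} and \cite{GH25}. Derivations use only
invariants, variants and procedure contracts, over states extended with two
auxiliary variables. These variables hold the state of a monitor that tries
to refute the postcondition. Reductions of this kind are known for
specifications given by recursive automata~\cite{Var91} or in first-order
linear temporal logic~\cite{LEPS26}. They cannot cover the present
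language: we exhibit a postcondition with a single iteration operator for
which no recursive monitor works, even on While programs.

Our monitor gets past this obstacle by guessing ordinals below a bound
$\kappa$. The resulting logic is complete for every $\kappa$, and it is
sound if and only if $\kappa\geq\delta^1_2$, the least ordinal with no
$\Delta^1_2$ presentation. For deterministic programs and the connectives
of \cite{NU15}, the threshold is the least nonrecursive ordinal $\ck$.
These results are classical. As in \cite{NU15}, state assertions are
arbitrary predicates and their entailment is semantic. The proofs have not
been mechanized.

Section~\ref{sec:sem} gives the semantics and Section~\ref{sec:hoare} the
trace-based logic. Section~\ref{sec:total} embeds the standard
total-correctness logic. Section~\ref{sec:state} eliminates trace
entailment and Section~\ref{sec:ord} finds the two thresholds;
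Theorem~\ref{thm:main} collects the results. Examples, related work and
conclusions follow in Sections~\ref{sec:ex}--\ref{sec:concl}.

\section{Big-step semantics}\label{sec:sem}

A program consists of a statement and a finite table that gives a body
$b_p$ to each procedure name $p$. Statements and bodies are generated by
\[
s ::= x:=e \mid \Any{x} \mid \Skip \mid s_0;s_1 \mid \If{e}{s_t}{s_f}
\mid \While{e}{s_t} \mid \Call{p}.
\]
Expressions are integer polynomials, and guards are Boolean combinations of
comparisons between them. The statement $\Any{x}$ assigns an arbitrary
integer. A program without it is \emph{deterministic}, and While is the
deterministic language without calls.

A state $\sigma$ assigns integers to a nonempty finite set of variables,
which includes those of the program and its specification. A trace is,
coinductively, either a singleton $\sglt{\sigma}$ or of the form
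$\sigma::\tau$. We identify bisimilar traces, and all trace predicates are
required to respect this identification. We write $\hd\tau$ for the first
state of $\tau$, and $\tau\downarrow\sigma$ for the inductively defined
property that $\tau$ is finite with last state $\sigma$.

Figure~\ref{fig:sem} defines evaluation $(s,\sigma)\ev\tau$ and extended
evaluation $(s,\tau)\evs\tau'$ by mutual coinduction, indicated by double
lines. The rules are those of \cite{NU09,NU15}, with one added for
$\Any{x}$ and one for calls. A call takes a step, so unguarded recursion
produces an infinite trace.

\begin{figure}[ht]
\[
\begin{array}{c}
\infer={(x:=e,\sigma)\ev\sigma::\sglt{\sigma[x\mapsto\llbracket e\rrbracket\sigma]}}{}
\qquad
\infer={(\Any{x},\sigma)\ev\sigma::\sglt{\sigma[x\mapsto n]}}{}
\qquad
\infer={(\Skip,\sigma)\ev\sglt{\sigma}}{}
\\[2ex]
\infer={(s_0;s_1,\sigma)\ev\tau'}{(s_0,\sigma)\ev\tau & (s_1,\tau)\evs\tau'}
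\qquad
\infer={(\Call{p},\sigma)\ev\tau}{(b_p,\sigma::\sglt{\sigma})\evs\tau}
\\[2ex]
\infer={(\If{e}{s_t}{s_f},\sigma)\ev\tau}
 {\sigma\models e & (s_t,\sigma::\sglt{\sigma})\evs\tau}
\qquad
\infer={(\If{e}{s_t}{s_f},\sigma)\ev\tau}
 {\sigma\not\models e & (s_f,\sigma::\sglt{\sigma})\evs\tau}
\\[2ex]
\infer={(\While{e}{s_t},\sigma)\ev\tau'}
 {\sigma\models e & (s_t,\sigma::\sglt{\sigma})\evs\tau & (\While{e}{s_t},\tau)\evs\tau'}
\qquad
\infer={(\While{e}{s_t},\sigma)\ev\sigma::\sglt{\sigma}}{\sigma\not\models e}
\\[2ex]
\infer={(s,\sglt{\sigma})\evs\tau}{(s,\sigma)\ev\tau}
\qquad
\infer={(s,\sigma::\tau)\evs\sigma::\tau'}{(s,\tau)\evs\tau'}
\end{array}
\]
\caption{Big-step semantics}\label{fig:sem}
\end{figure}

By induction on $s$, $(s,\sigma)\ev\tau$ implies $\hd\tau=\sigma$. So
evaluation is determined by the trace predicates $T(s)$, where
$\tau\models T(s)$ means $(s,\hd\tau)\ev\tau$.

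\section{Hoare logic}\label{sec:hoare}

This section and the next are constructive, in the setting of \cite{NU15}.

\subsection{Assertions}

We recall the connectives of \cite{NU15}. For a state predicate $U$, the
trace predicates $\sglt{U}$, $\dup{U}$ and $U[x\mapsto e]$ hold
respectively of the traces $\sglt{\sigma}$, $\sigma::\sglt{\sigma}$ and
$\sigma::\sglt{\sigma[x\mapsto\llbracket e\rrbracket\sigma]}$ with
$\sigma\models U$. The predicates $\finite$ and $\infinite$ hold of finite
and infinite traces. The \emph{chop} $P\chop Q$ holds of $\tau'$ if
$\tau'\models_\tau Q$ for some $\tau\models P$, where
\[
\infer={\tau\models_{\sglt{\sigma}}Q}{\hd\tau=\sigma & \tau\models Q}
\qquad\qquad
\infer={\sigma::\tau'\models_{\sigma::\tau}Q}{\tau'\models_\tau Q}
\]
Classically, this says that either $\tau'$ is infinite and satisfies $P$,
or it splits at a shared state into a finite part satisfying $P$ and a
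remainder satisfying $Q$. The \emph{iteration} $P^\dagger$ is the greatest
fixed point $\nu X.\,\sglt{\true}\vee(P\chop X)$. We write $\models$ also
for entailment, and $\equ$ for equivalence.

We use the following facts from \cite[Sect.~3.1]{NU15}. Chop and iteration
are monotone. Chop is associative with unit $\sglt{\true}$, and
$\sglt{U}\chop\dup{V}\equ\dup{U\wedge V}\equ\dup{U}\chop\sglt{V}$. A trace
$\tau$ satisfies $P\chop\sglt{V}$ iff it satisfies $P$ and
$\tau\downarrow\sigma$ implies $\sigma\models V$. Directly from the
definition, $\tau\models\sglt{U}\chop P$ iff $\hd\tau\models U$ and
$\tau\models P$. Chop distributes over disjunction in its left argument,
and also in its right argument when the left one is $\dup{U}$.

We add one connective. Let $X=(X_p)_p$ be a family of predicate variables
indexed by procedure names. Let each $F_pX$ be built from these variables
and fixed predicates by $\wedge$, $\vee$, quantifiers, chop and iteration.
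Then $\nu X.\,(F_pX)_p$ is the greatest family with $X_p\equ F_pX$ for all
$p$. This is a strictly positive coinductive definition.

Two abbreviations describe conditionals and loops:
\begin{align*}
\cond(e,P,Q)&=(\dup{e}\chop P)\vee(\dup{\neg e}\chop Q),\\
\lp(e,P)&=\dup{\true}\chop(\sglt{e}\chop P\chop\dup{\true})^\dagger\chop\sglt{\neg e}.
\end{align*}

\begin{lem}\label{lem:loop}
For any $e$ and $P$, $\lp(e,P)\equ\cond(e,P\chop\lp(e,P),\sglt{\true})$.
\end{lem}
\begin{proof}
Unfold the iteration once and distribute. The disjunct $\sglt{\true}$ gives
$\dup{\true}\chop\sglt{\neg e}\equ\dup{\neg e}$. The other gives
$\dup{\true}\chop\sglt{e}\chop P\chop\lp(e,P)$ by associativity.
\end{proof}

The semantics can now be put in equational form. For a family $D$ of trace
predicates indexed by statements, define $\Phi D$ by
\begin{align*}
\Phi D(x:=e)&=\true[x\mapsto e], &
\Phi D(\Any{x})&=\exists n.\,\true[x\mapsto n],\\
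\Phi D(\Skip)&=\sglt{\true}, &
\Phi D(s_0;s_1)&=D(s_0)\chop D(s_1),
\end{align*}
\begin{align*}
\Phi D(\If{e}{s_t}{s_f})&=\cond(e,D(s_t),D(s_f)),\\
\Phi D(\While{e}{s_t})&=\cond(e,D(s_t)\chop D(\While{e}{s_t}),\sglt{\true}),\\
\Phi D(\Call{p})&=\dup{\true}\chop D(b_p).
\end{align*}

\begin{lem}\label{lem:gfp}
For all $s$, $T(s)\equ\Phi T(s)$. If $D(s)\models\Phi D(s)$ for all $s$,
then $D(s)\models T(s)$ for all $s$.
\end{lem}
\begin{proof}
The relations $(s,\tau)\evs\tau'$ and $\tau'\models_\tau T(s)$ obey the
same two rules and are equivalent by coinduction. Substituting the second
for the first in Figure~\ref{fig:sem} gives the equations. Given $D$, read
$(s,\sigma)\ev\tau$ as ``$\hd\tau=\sigma$ and $\tau\models D(s)$'' and
$(s,\tau)\evs\tau'$ as $\tau'\models_\tau D(s)$. Under this reading, every
true judgement is the conclusion of a rule of Figure~\ref{fig:sem} with
true premises. Coinduction gives the second claim.
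\end{proof}

\subsection{Inference rules}

The rules appear in Figure~\ref{fig:hoare}. Triples are derived in a
context $\Gamma$, a set of assumed triples about calls, and each member of
$\Gamma$ is an axiom. We omit the context where it is unchanged or
arbitrary. ``Derivable'' without qualification refers to the empty context.

\begin{figure}[ht]
\[
\begin{array}{c}
\infer{\tri{U}{x:=e}{U[x\mapsto e]}}{}
\qquad
\infer{\tri{U}{\Any{x}}{\exists n.\,U[x\mapsto n]}}{}
\qquad
\infer{\tri{U}{\Skip}{\sglt{U}}}{}
\\[2ex]
\infer{\tri{U}{s_0;s_1}{P\chop Q}}{\tri{U}{s_0}{P\chop\sglt{V}} & \tri{V}{s_1}{Q}}
\qquad
\infer{\tri{U}{\If{e}{s_t}{s_f}}{\dup{U}\chop P}}
 {\tri{e\wedge U}{s_t}{P} & \tri{\neg e\wedge U}{s_f}{P}}
\\[2ex]
\infer{\tri{U}{\While{e}{s_t}}{\dup{U}\chop(P\chop\dup{I})^\dagger\chop\sglt{\neg e}}}
 {U\models I & \tri{e\wedge I}{s_t}{P\chop\sglt{I}}}
\\[2ex]
\infer{\tri{U}{s}{P}}{U\models U' & \tri{U'}{s}{P'} & \sglt{U}\chop P'\models P}
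\qquad
\infer{\tri{\exists z.\,U}{s}{\exists z.\,P}}{\forall z.\,\tri{U}{s}{P}}
\\[2ex]
\infer[\text{rec}]{\tri{U_p}{\Call{p}}{N_p}}
 {\forall X,r.\ \ \Gamma_X\vdash\tri{U_r}{b_r}{F_rX}}
\qquad
\begin{array}[b]{l}
\Gamma_X=\bigl(\tri{U_r}{\Call{r}}{X_r}\bigr)_r\\
N=\nu X.\,(\dup{U_r}\chop F_rX)_r
\end{array}
\end{array}
\]
\caption{Inference rules of the trace-based logic}\label{fig:hoare}
\end{figure}

The rules for While are those of \cite{NU15}, with consequence in the
stronger form shown admissible there. In rule rec, each body is verified
with unknown postconditions $X$ for the recursive calls. Hoare's rule,
which assumes the postcondition to be proved, would be unsound: for
$b_p=\Call{p}$ it would derive $\tri{\true}{\Call{p}}{\false}$.

\subsection{Soundness}

A triple $\tri{U}{s}{P}$ is \emph{valid} if $\sigma\models U$ and
$(s,\sigma)\ev\tau$ imply $\tau\models P$, that is, if
$\sglt{U}\chop T(s)\models P$.

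\begin{prop}[Soundness]\label{prop:sound}
For any $s$, $U$ and $P$, if $\tri{U}{s}{P}$ is derivable, then it is valid.
\end{prop}
\begin{proof}
We show by induction on derivations that a triple derived in a context of
valid triples is valid. The axioms, consequence and the $\exists$-rule are
immediate. The other cases use Lemma~\ref{lem:gfp}.
\begin{itemize}
\item $s=s_0;s_1$: We have $\sglt{U}\chop T(s_0)\chop T(s_1)\models
P\chop\sglt{V}\chop T(s_1)\models P\chop Q$.

\item $s=\If{e}{s_t}{s_f}$: We have
$\sglt{U}\chop\dup{e}\chop T(s_t)\models
\dup{U}\chop\sglt{e\wedge U}\chop T(s_t)\models\dup{U}\chop P$, and
likewise for the other branch.

\item $s=\While{e}{s_t}$: Let
$R=\sglt{\neg e}\vee(\sglt{e}\chop T(s_t)\chop T(s))$, so that
$T(s)\equ\dup{\true}\chop R$. Put $Y=\sglt{I}\chop R$. Validity of the
premise gives
\[
Y\models\sglt{\true}\vee(P\chop\sglt{I}\chop\dup{\true}\chop R)
\equ\sglt{\true}\vee(P\chop\dup{I}\chop Y).
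\]
By coinduction $Y\models(P\chop\dup{I})^\dagger$, and hence
$\sglt{U}\chop T(s)\models\dup{U}\chop(P\chop\dup{I})^\dagger$. A finite
trace of $s$ either satisfies $\dup{\neg e}$ or has a proper suffix that is
a trace of $s$. By induction on its length, its last state satisfies
$\neg e$. This supplies the factor $\sglt{\neg e}$.

\item Rule rec: Take $X_r=\sglt{U_r}\chop T(\Call{r})$. The triples in
$\Gamma_X$ are valid, so $\sglt{U_r}\chop T(b_r)\models F_rX$. Hence
$X_r\equ\dup{U_r}\chop\sglt{U_r}\chop T(b_r)\models\dup{U_r}\chop F_rX$ for
all $r$. By coinduction $X_p\models N_p$.\qedhere
\end{itemize}
\end{proof}

\subsection{Completeness}

Following the strongest trace formulas of \cite{GH25}, we describe a
statement independently of its precondition. Write $s:P$ for
$\tri{\true}{s}{P}$.

\begin{lem}\label{lem:derived}
In any context, from $s_0:P$ and $s_1:Q$ one can derive
\[
s_0;s_1:P\chop Q,\qquad
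\If{e}{s_0}{s_1}:\cond(e,P,Q),\qquad
\While{e}{s_0}:\lp(e,P).
\]
\end{lem}
\begin{proof}
For sequence take $V=\true$. For the conditional, consequence gives both
branches the postcondition $(\sglt{e}\chop P)\vee(\sglt{\neg e}\chop Q)$.
For the loop take $I=\true$; consequence gives the body the postcondition
$\sglt{e}\chop P\chop\sglt{\true}$.
\end{proof}

Define $D_X(s)$ by recursion on $s$. Put $D_X(\Call{p})=X_p$ and
$D_X(\While{e}{s_t})=\lp(e,D_X(s_t))$, and use the clauses of $\Phi$ for
the other five constructs. Let $N=\nu X.\,(\dup{\true}\chop D_X(b_p))_p$.

\begin{prop}[Completeness]\label{prop:complete}
For any $s$, $U$ and $P$, if $\tri{U}{s}{P}$ is valid, then it is derivable.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:derived} and induction on $s$, any context that derives
$\Call{p}:X_p$ for all $p$ derives $s:D_X(s)$ for all $s$. This provides
the premises of rec with $U_r=\true$ and $F_rX=D_X(b_r)$. So $\Call{p}:N_p$
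is derivable for all $p$, and therefore $s:D_N(s)$ is derivable.

For all $s$ we have $D_N(s)\equ\Phi D_N(s)$. This is Lemma~\ref{lem:loop}
for loops, the fixed-point equation of $N$ for calls, and the definition
otherwise. Lemma~\ref{lem:gfp} gives $D_N(s)\models T(s)$. By validity
$\sglt{U}\chop D_N(s)\models P$, and consequence applies.
\end{proof}

The only loop invariant used is $\true$, so the impredicatively defined
invariant of \cite{NU15} is not needed.

\section{Relation to the standard total-correctness Hoare logic}
\label{sec:total}

The total-correctness logic for While in \cite{NU15} has state predicates
as postconditions. It has the textbook rules for assignment, $\Skip$,
sequence, conditionals and consequence, an $\exists$-rule as above, and
\[
\infer[\text{while-rel}]
{\tri{J\,m}{\While{e}{s_t}}{\exists k\leq m.\,J\,k\wedge\neg e}}
{\forall n\in\mathbb{N}.\ \tri{e\wedge J\,n}{s_t}{\exists k<n.\,J\,k}}
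\]
Nakata and Uustalu transform derivations into trace-based ones when the
variant is a function of the state, and report that they could not do so
for while-rel. The difficulty is that a state may satisfy $J\,n$ for many
$n$. An existentially quantified $n$ then fails to link one iteration to
the next. We quantify universally, and for this we transform a whole family
of derivations at once.

Let $\tau\models\tot(U,Z)$ mean that, if $\hd\tau\models U$, then
$\tau\downarrow\sigma$ for some $\sigma\models Z$. We have
\begin{align}
\tot(U,V)\chop\tot(V,Z)&\models\tot(U,Z),\label{eq:seq}\\
\cond(e,\tot(e\wedge U,Z),\tot(\neg e\wedge U,Z))&\models\tot(U,Z).\label{eq:if}
\end{align}
For \eqref{eq:seq}, if the head satisfies $U$, then the prefix is finite
and ends in $V$. Induction on its finiteness exposes the remainder, which
is then finite and ends in $Z$. Entailment \eqref{eq:if} is immediate.

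\begin{prop}\label{prop:embed}
For any While statement $s$, any family of total-correctness derivations of
$\tri{U_i}{s}{Z_i}$ with while-rel can be transformed into a trace-based
derivation of $s:\forall i.\,\tot(U_i,Z_i)$.
\end{prop}
\begin{proof}
Call a derivation \emph{principal} if it ends in the rule for a statement
constructor. By induction on a derivation of $\tri{U}{s}{Z}$, stripping its
final consequence and $\exists$-rules leaves a family of principal
derivations of triples $\tri{U^j}{s}{Z^j}$ with
$\forall j.\,\tot(U^j,Z^j)\models\tot(U,Z)$. Indeed, $\tot$ is antitone in
$U$ and monotone in $Z$, and
$\forall z.\,\tot(U,Z)\models\tot(\exists z.\,U,\exists z.\,Z)$. By
consequence, it therefore suffices to treat families of principal
derivations. We proceed by induction on $s$.
\begin{itemize}
\item Assignment and $\Skip$: Use the axiom and the entailments
$\true[x\mapsto e]\models\tot(Z[e/x],Z)$ and $\sglt{\true}\models\tot(Z,Z)$.

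\item Sequence and conditional: Apply the induction hypothesis to the
family of first premises and to the family of second premises. Combine the
results by Lemma~\ref{lem:derived}, and use \eqref{eq:seq} or \eqref{eq:if}
for each $i$.

\item $s=\While{e}{s_t}$: Let the $i$th derivation use $J_i$. Its premises,
for all $i$ and $n$ together, give $s_t:P$ with
$P=\forall i,n.\,\tot(e\wedge J_i\,n,\exists k<n.\,J_i\,k)$.
Lemma~\ref{lem:derived} gives $s:L$ with $L=\lp(e,P)$. Put
$Z_{i,m}=\exists k\leq m.\,J_i\,k\wedge\neg e$. We prove
$L\models\tot(J_i\,m,Z_{i,m})$ by strong induction on $m$. The hypothesis
gives $L\models\tot(\exists k<m.\,J_i\,k,Z_{i,m})$, so
$P\chop L\models\tot(e\wedge J_i\,m,Z_{i,m})$ by \eqref{eq:seq}. Also
$\sglt{\true}\models\tot(\neg e\wedge J_i\,m,Z_{i,m})$. Conclude by
Lemma~\ref{lem:loop} and \eqref{eq:if}.\qedhere
\end{itemize}
\end{proof}

\begin{cor}
Any total-correctness derivation of $\tri{U}{s}{Z}$ with while-rel can be
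transformed into a trace-based derivation of
$\tri{U}{s}{\finite\chop\sglt{Z}}$.
\end{cor}
\begin{proof}
Take a one-element family and use
$\sglt{U}\chop\tot(U,Z)\models\finite\chop\sglt{Z}$.
\end{proof}

The transformation does not refer to evaluation, and it assembles its
assertions from those of the given derivation.

\section{Hoare logic without trace entailment}\label{sec:state}

The proof of Proposition~\ref{prop:complete} leaves all reasoning about $P$
to its last entailment. We now replace that entailment by reasoning about
single steps. In this section and the next we work in ZFC.

\subsection{Assertions}

Postconditions must now have a syntax. \emph{Formulas} are given by
\[
P::=\sglt{A}\mid\step(B)\mid\neg P\mid P\vee Q\mid\exists z.\,P\mid P\chop Q
\mid X(\bar t)\mid(\nu X\bar z.\,P)(\bar t).
\]
Here $z$ ranges over logical integer variables and $t$ over polynomials in
them. $A$ is a first-order arithmetical formula about one state and $B$ is
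one about two states; both may contain logical variables. The formula
$\step(B)$ holds of the two-state traces that satisfy $B$. A predicate
variable must occur under an even number of negations within its binder.
Conjunction, $\forall$ and $\mu$ are defined by duality.

A formula is \emph{basic} if its only fixed points are iterations
$Q^\dagger$ of basic formulas $Q$, and it has no free predicate variables.
Basic formulas express the connectives of \cite{NU15} over arithmetical
state predicates. Indeed, $\dup{A}$ and $A[x\mapsto e]$ are step formulas,
$\infinite$ is $\true\chop\sglt{\false}$, and $\finite$ is its negation.
The remaining connective $\mathit{Last}$ is treated after
Lemma~\ref{lem:arith}.

We translate formulas into fixed-point arithmetic over a fixed trace
$\tau=\sigma_0\sigma_1\cdots$. A \emph{literal} is a possibly negated
comparison of polynomials or atom $\at_x(i,v)$. The atom says that $i$ is a
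position of $\tau$ and $\sigma_i(x)=v$. Fixed-point arithmetic is built
from literals and atoms $X(\bar t)$ by $\wedge$, $\vee$, $\forall$,
$\exists$, $(\mu X\bar z.\,\varphi)(\bar t)$ and
$(\nu X\bar z.\,\varphi)(\bar t)$. Negation is defined by dualizing.

An \emph{interval} of $\tau$ is a pair of positions $i\leq j$ or, if $\tau$
is infinite, a pair $(i,-1)$ with $i\geq0$. It determines a segment
$\tau[i,j]$, where $-1$ stands for infinity. Let $i\preceq m\preceq j$
abbreviate $0\leq i\leq m\wedge(m\leq j\vee j=-1)$. Let $A^i$ and $B^i$
say, by means of the atoms $\at_x$, that $A$ holds of $\sigma_i$ and that
$B$ holds of $\sigma_i,\sigma_{i+1}$. The translation $P^{i,j}$ commutes
with $\neg$, $\vee$ and $\exists$, and
\begin{gather*}
\sglt{A}^{i,j}=(j=i\wedge A^i),\qquad
\step(B)^{i,j}=(j=i+1\wedge B^i),\\
(P\chop Q)^{i,j}=(j=-1\wedge P^{i,j})\vee
 \exists m.\,(i\preceq m\preceq j\wedge P^{i,m}\wedge Q^{m,j}),\\
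X(\bar t)^{i,j}=X(i,j,\bar t),\qquad
((\nu X\bar z.\,P)(\bar t))^{i,j}=(\nu X\,m\,n\,\bar z.\,P^{m,n})(i,j,\bar t).
\end{gather*}
For closed $P$, put
$\fail(P)=\exists j.\,\mathit{end}(j)\wedge\neg P^{0,j}$. The first-order
formula $\mathit{end}(j)$ says that $j$ is the last position, or that there
is none and $j=-1$.

\begin{lem}\label{lem:translate}
For any closed $P$ and any $\tau$, $\fail(P)$ is true over $\tau$ iff
$\tau\not\models P$.
\end{lem}
\begin{proof}
Say that a relation $X'$ \emph{matches} a family of trace predicates $X$
if, for all intervals $(i,j)$ and all $\bar a$, $X'(i,j,\bar a)$ holds iff
$\tau[i,j]\models X(\bar a)$. By induction on a possibly open $P$, matching
interpretations of the free predicate variables make the translation of $P$
match $P$. Atoms and first-order connectives are immediate. The clause for
chop is its classical reading, and it consults only intervals. For $\nu$,
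the two descending sequences of approximants match at every ordinal stage,
by the induction hypothesis at successors and by taking intersections at
zero and at limits. Both sequences stabilize, so the fixed points match.
\end{proof}

\subsection{Monitors}

The monitor tries to justify $\fail(P)$ while the trace is being produced.
Fix an ordinal $\kappa$. We allow two annotated binders. For
$n\in\mathbb{N}$, the quantifier $\forall^nz$ ranges over $|z|\geq n$, and
we identify $\forall$ with $\forall^0$. For $\alpha<\kappa$, the expression
$\mu^\alpha X\bar z.\,\varphi$ denotes the approximant
$M^\alpha=\bigcup_{\beta<\alpha}F(M^\beta)$, where $F$ is the operator
defined by $\varphi$. A \emph{claim} is a closed formula of fixed-point
arithmetic, possibly annotated. We identify closed terms with their values.

A claim other than a literal \emph{expands} to a list of claims as follows:
\[
\begin{array}{rcll}
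\varphi\wedge\psi&\triangleright&\varphi,\ \psi\\
\varphi_0\vee\varphi_1&\triangleright&\varphi_i & (i=0,1)\\
\exists z.\,\varphi&\triangleright&\varphi[a/z] & (a\in\mathbb{Z})\\
\forall^nz.\,\varphi&\triangleright&\varphi[n/z],\ \varphi[-n/z],\ \forall^{n+1}z.\,\varphi\\
(\nu X\bar z.\,\varphi)(\bar a)&\triangleright&
 \varphi[\bar a/\bar z][\nu X\bar z.\,\varphi/X]\\
(\mu X\bar z.\,\varphi)(\bar a)&\triangleright&
 (\mu^\alpha X\bar z.\,\varphi)(\bar a) & (\alpha<\kappa)\\
(\mu^\alpha X\bar z.\,\varphi)(\bar a)&\triangleright&
 \varphi[\bar a/\bar z][\mu^\beta X\bar z.\,\varphi/X] & (\beta<\alpha)
\end{array}
\]
The state of the monitor is a finite queue $q$ of claims. Given a finite
trace $h=\sigma_0\cdots\sigma_n$, a step $q\to_hq'$ removes the first claim
and treats it as follows.
\begin{itemize}
\item If it is not a literal, one of its expansions is appended to the
queue. If there is none, no step is possible.
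\item If it is a literal about a position $i>n$, it is appended unchanged.
\item Any other literal is evaluated over $h$. It is dropped if true. If it
is false, no step is possible.
\end{itemize}
The empty queue steps to itself. The relation $q\to^\bullet_hq'$ is used
when $h$ is the whole trace. It differs only in that every literal is
evaluated at once. A step is computable from the choice of a disjunct, an
integer or an ordinal, and ordinals are only compared.

A \emph{$\kappa$-refutation} of $P$ on $\tau=\sigma_0\sigma_1\cdots$ is an
infinite sequence of queues with $q_0=\fail(P)$, such that
$q_n\to_{\sigma_0\cdots\sigma_n}q_{n+1}$ if $n+1$ is a position of $\tau$,
and $q_n\to^\bullet_\tau q_{n+1}$ otherwise. There is no acceptance
condition. A $\kappa$-refutation is also a $\kappa'$-refutation for every
$\kappa'\geq\kappa$.

\begin{lem}\label{lem:truth}
For any $\kappa$, if $P$ has a $\kappa$-refutation on $\tau$, then
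$\tau\not\models P$.
\end{lem}
\begin{proof}
Let $H$ be the set of claims that occur in the queues. Every occurrence
eventually reaches the front. So each non-literal in $H$ has an expansion
contained in $H$. Each literal in $H$ is eventually evaluated, with the
value it has over $\tau$, and is therefore true.

Let $\varphi$ be a subformula of $\fail(P)$. Let $\theta$ substitute
integers for its free integer variables and closed $\nu$- or
$\mu^\alpha$-expressions for its free predicate variables. Let $\theta^H$
be the valuation with the same integers that interprets $X$ as
$\{\bar a\mid\theta(X)(\bar a)\in H\}$. We show by induction on $\varphi$,
for all $\theta$, that $\varphi\theta\in H$ implies that $\varphi$ is true
under $\theta^H$.
\begin{itemize}
\item Literals were treated above, and the case $X(\bar t)$ holds by the
definition of $\theta^H$. For $\wedge$, $\vee$ and $\exists$, apply the
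induction hypothesis to an expansion in $H$.

\item $\varphi=\forall z.\,\chi$: By induction on $n$, $H$ contains
$(\forall^nz.\,\chi)\theta$ for all $n$. So it contains every instance of
$\chi\theta$, and the induction hypothesis applies.

\item $\varphi=(\nu X\bar z.\,\chi)(\bar t)$: Let
$E=(\nu X\bar z.\,\chi)\theta$ and $S=\{\bar a\mid E(\bar a)\in H\}$. If
$\bar a\in S$, then $H$ contains the instance of $\chi$ by
$\theta[X\mapsto E,\bar z\mapsto\bar a]$. Hence $\chi$ is true under
$\theta^H[X\mapsto S,\bar z\mapsto\bar a]$. Thus $S$ is a post-fixed point
and lies in the greatest fixed point.

\item $\varphi=(\mu X\bar z.\,\chi)(\bar t)$: Let
$E_\alpha=(\mu^\alpha X\bar z.\,\chi)\theta$ and
$S_\alpha=\{\bar a\mid E_\alpha(\bar a)\in H\}$. Let $M$ be the least fixed
point under $\theta^H$. We show $S_\alpha\subseteq M$ by induction on
$\alpha$. If $\bar a\in S_\alpha$, then for some $\beta<\alpha$ the set $H$
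contains the instance of $\chi$ by
$\theta[X\mapsto E_\beta,\bar z\mapsto\bar a]$. So $\chi$ is true under
$\theta^H[X\mapsto S_\beta,\bar z\mapsto\bar a]$. Since $S_\beta\subseteq M$,
monotonicity gives $\bar a\in M$. Finally, $\varphi\theta\in H$ puts
$\bar t\theta$ in some $S_\alpha$.
\end{itemize}
As $\fail(P)\in H$, it is true, and Lemma~\ref{lem:translate} applies.
\end{proof}

For the converse, $\kappa$ must be large enough.

\begin{lem}\label{lem:refute}
Let $\tau\not\models P$. Suppose that, for every true claim
$(\mu X\bar z.\,\varphi)(\bar a)$ obtainable from $\fail(P)$ by expansions,
$(\mu^\alpha X\bar z.\,\varphi)(\bar a)$ is true for some $\alpha<\kappa$.
Then $P$ has a $\kappa$-refutation on $\tau$. The supposition holds for
$\kappa=\omega_1$.
\end{lem}
\begin{proof}
Keep all claims in the queue true. The initial claim is true by
Lemma~\ref{lem:translate}. A true literal never blocks the monitor. Every
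other true claim has an expansion into true claims, by the supposition for
$\mu$ and by the semantics otherwise. For the last sentence, an increasing
sequence of subsets of a countable set that grows until it stabilizes does
so at a countable stage.
\end{proof}

\subsection{Inference rules}

An \emph{extended state} $c=(\sigma,h,q)$ consists of a state, a finite
list $h$ of earlier states, and a queue. We call $(\sigma,h\sigma,q')$ a
\emph{tick} of $c$ if $q\to_{h\sigma}q'$. We call $(\sigma,h,q')$ an
\emph{idle successor} of $c$ if $q\to^\bullet_{h\sigma}q'$. For a predicate
$W$ on extended states, $\Box W$ holds if all ticks satisfy $W$, and
$\blacksquare W$ holds if all idle successors do. Guards and substitutions
refer to the component $\sigma$.

Let $\lambda$ be the least uncountable cardinal above $\kappa$. A variant
is a family $(J_\gamma)_{\gamma<\lambda}$ of predicates on extended states,
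and $J_{<\gamma}$ stands for $\exists\beta<\gamma.\,J_\beta$.
Figure~\ref{fig:state} derives triples $\stri{W}{s}{Z}$ between such
predicates, with contexts treated as before. These are total-correctness
rules in the manner of \cite{AP86,Nip02}, with a tick before each step of
the program. The last rule defines the judgement
$\vdash_\kappa\tri{U}{s}{P}$, for a state predicate $U$ and a closed
formula $P$.

\begin{figure}[ht]
\[
\begin{array}{c}
\infer{\stri{\Box(Z[e/x])}{x:=e}{Z}}{}
\qquad
\infer{\stri{\Box(\forall n.\,Z[n/x])}{\Any{x}}{Z}}{}
\qquad
\infer{\stri{Z}{\Skip}{Z}}{}
\\[2ex]
\infer{\stri{W}{s_0;s_1}{Z}}{\stri{W}{s_0}{V} & \stri{V}{s_1}{Z}}
\qquad
\infer{\stri{\Box W}{\If{e}{s_t}{s_f}}{Z}}
 {\stri{e\wedge W}{s_t}{Z} & \stri{\neg e\wedge W}{s_f}{Z}}
\\[2ex]
\infer{\stri{\Box J_{<\lambda}}{\While{e}{s_t}}{\neg e\wedge J_{<\lambda}}}
 {\forall\gamma<\lambda.\ \stri{e\wedge J_\gamma}{s_t}{\Box J_{<\gamma}}}
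\\[2ex]
\infer{\stri{\Box J^i_{<\lambda}}{\Call{p_i}}{Z^i}}
 {\forall j\in I,\gamma<\lambda.\ \ \Gamma_\gamma\vdash\stri{J^j_\gamma}{b_{p_j}}{Z^j}}
\qquad
\Gamma_\gamma=\bigl(\stri{\Box J^j_{<\gamma}}{\Call{p_j}}{Z^j}\bigr)_{j\in I},
\quad i\in I
\\[2ex]
\infer{\stri{W}{s}{Z}}{W\models W' & \stri{W'}{s}{Z'} & Z'\models Z}
\qquad
\infer{\stri{\exists i.\,W_i}{s}{Z}}{\forall i.\ \stri{W_i}{s}{Z}}
\\[3ex]
\infer{\vdash_\kappa\tri{U}{s}{P}}
 {\emptyset\vdash\stri{U\wedge h=\varepsilon\wedge q=\fail(P)}{s}{K_{<\lambda}}
  & \forall\gamma<\lambda.\ K_\gamma\models\blacksquare K_{<\gamma}}
\end{array}
\]
\caption{Inference rules without trace entailment}\label{fig:state}
\end{figure}

No premise mentions an infinite trace. The formula $P$ enters only as a
piece of syntax, in the initial value of $q$.

\subsection{Soundness}

To interpret the new triples we use a stack machine. Flatten statements
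into words by $|\Skip|=\varepsilon$, $|s_0;s_1|=|s_0||s_1|$, and $|s|=s$
otherwise. A stack $k$ is a word of statements that are neither $\Skip$ nor
sequences. A step $(k,\sigma)\to(k',\sigma')$ replaces the first statement
of $k$ as follows. An assignment of either kind is executed and removed. A
conditional is replaced by $|s_t|$ or $|s_f|$ according to its guard. A
loop $s=\While{e}{s_t}$ is replaced by $|s_t|\,s$ or $\varepsilon$
according to its guard. A call of $p$ is replaced by $|b_p|$. Let $C(k)$
hold of the state sequences of maximal computations that start with stack
$k$.

\begin{lem}\label{lem:small}
For any $s$, $T(s)\equ C(|s|)$.
\end{lem}
\begin{proof}
A computation from stack $kk'$ is a computation from $k$, with $k'$
appended, until that computation reaches the empty stack, if it ever does.
So $C(kk')\equ C(k)\chop C(k')$. Inspecting the first step then shows that
$s\mapsto C(|s|)$ is a fixed point of $\Phi$. Lemma~\ref{lem:gfp} gives
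$C(|s|)\models T(s)$.

Conversely, extend $T$ to stacks by chop, with
$T(\varepsilon)=\sglt{\true}$. Then $T(|s|)\equ T(s)$. Let
$\tau\models T(k)$ with $k\neq\varepsilon$. The equation of
Lemma~\ref{lem:gfp} for the first statement of $k$ gives
$\tau=\sigma::\tau'$ and a step $(k,\sigma)\to(k',\hd\tau')$ with
$\tau'\models T(k')$. Repeating this produces a maximal computation with
state sequence $\tau$.
\end{proof}

The \emph{monitored machine} steps from $(k,(\sigma,h,q))$ to
$(k',(\sigma',h\sigma,q'))$ when $(k,\sigma)\to(k',\sigma')$ and
$q\to_{h\sigma}q'$. A configuration $(k,c)$ is \emph{well-founded} if it
has no infinite computation; being blocked is allowed. Let $\Fin(k,c)$ be
the set of $c'$ such that $(\varepsilon,c')$ is reachable from $(k,c)$. The
triple $\stri{W}{s}{Z}$ is \emph{valid} if, for every $c\models W$, the
configuration $(|s|,c)$ is well-founded and $\Fin(|s|,c)\subseteq Z$.

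We call $\tri{U}{s}{P}$ \emph{$\kappa$-refutable} if $P$ has a
$\kappa$-refutation on some trace of $s$ that starts in $U$. By
Lemma~\ref{lem:small}, this holds iff, for some $\sigma\models U$ and
$c=(\sigma,\varepsilon,\fail(P))$,
\begin{equation}\label{eq:ref}
\begin{array}{l}
(|s|,c)\text{ is not well-founded, or}\\
\text{some member of }\Fin(|s|,c)\text{ starts an infinite sequence of idle successors.}
\end{array}
\end{equation}

\begin{prop}[Soundness]\label{prop:sound2}
If $\vdash_\kappa\tri{U}{s}{P}$, then $\tri{U}{s}{P}$ is not
$\kappa$-refutable. If moreover $\kappa\geq\omega_1$, it is valid.
\end{prop}
\begin{proof}
We first show by induction on derivations that a triple $\stri{W}{s}{Z}$
derived in a context of valid triples is valid. The axioms and the
conditional rule follow by inspecting one step. The sequence rule follows
by splitting computations as in Lemma~\ref{lem:small}. Consequence and the
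$\exists$-rule are immediate.
\begin{itemize}
\item $s=\While{e}{s_t}$: We show by induction on $\gamma\leq\lambda$ that
$\stri{\Box J_{<\gamma}}{s}{\neg e\wedge J_{<\lambda}}$ is valid. A first
step leads to some $c'\models J_\beta$ with $\beta<\gamma$. If $e$ is
false, the computation ends there, in the postcondition. Otherwise the
stack is $|s_t|\,s$. By the premise, $(|s_t|,c')$ is well-founded and can
end only in $\Box J_{<\beta}$, where the hypothesis for $\beta$ applies.

\item Calls: We show by induction on $\gamma\leq\lambda$ that the triples
in $\Gamma_\gamma$ are valid. From $\Box J^j_{<\gamma}$, a call of $p_j$
steps to $(|b_{p_j}|,c')$ with $c'\models J^j_\beta$ for some
$\beta<\gamma$. The triples in $\Gamma_\beta$ are valid, so the premise
$\stri{J^j_\beta}{b_{p_j}}{Z^j}$ is valid, as required. The conclusion of
the rule belongs to $\Gamma_\lambda$.
\end{itemize}
So the first premise of the last rule excludes the first alternative of
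\eqref{eq:ref}, and it places $\Fin(|s|,c)$ in $K_{<\lambda}$. By the
second premise, an infinite idle sequence from there would give an infinite
descending sequence of ordinals. The final claim follows from
Lemma~\ref{lem:refute}.
\end{proof}

\subsection{Completeness}

The \emph{rank} of a well-founded configuration is the least ordinal above
the ranks of its successors. There are fewer than $\lambda$ configurations,
so all ranks are below $\lambda$. For $\gamma\leq\lambda$, let
$w_\gamma(k,Z)$ hold of $c$ if $(k,c)$ is well-founded of rank at most
$\gamma$ and $\Fin(k,c)\subseteq Z$. We write $w_\gamma(s,Z)$ for
$w_\gamma(|s|,Z)$. This predicate is monotone in $\gamma$ and $Z$, and
\begin{equation}\label{eq:w}
w_\gamma(kk',Z)\models w_\gamma(k,w_\gamma(k',Z)).
\end{equation}
Indeed, computations from $(k,c)$ lift to computations from $(kk',c)$, and
$(k',c')$ is reachable from $(kk',c)$ for each $c'\in\Fin(k,c)$.

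Say that $\Gamma$ \emph{covers} $\gamma$ if
$\Gamma\vdash\stri{w_\gamma(\Call{p},Z)}{\Call{p}}{Z}$ for all $p$ and $Z$.

\begin{lem}\label{lem:cover}
If $\Gamma$ covers $\gamma$, then $\Gamma\vdash\stri{w_\gamma(s,Z)}{s}{Z}$
for all $s$ and $Z$.
\end{lem}
\begin{proof}
By induction on $s$. Calls are covered by assumption. For assignments and
$\Skip$, $w_\gamma(s,Z)$ entails the precondition of the axiom. For
sequence, use \eqref{eq:w}.
\begin{itemize}
\item $s=\If{e}{s_t}{s_f}$: Take
$W=(e\wedge w_\gamma(s_t,Z))\vee(\neg e\wedge w_\gamma(s_f,Z))$. Then
$w_\gamma(s,Z)\models\Box W$, and the induction hypothesis gives the
premises.

\item $s=\While{e}{s_t}$: Take $J_\beta=\false$ for $\beta>\gamma$, and
otherwise
\[
J_\beta=(e\wedge w_\beta(|s_t|\,s,Z))\vee(\neg e\wedge Z).
\]
Testing the guard lowers the rank, so
$w_\beta(s,Z)\models\Box J_{<\beta}$ for all $\beta\leq\gamma$. With
\eqref{eq:w}, this gives
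$e\wedge J_\beta\models w_\gamma(s_t,\Box J_{<\beta})$ for all
$\beta<\lambda$. The induction hypothesis and consequence provide the
premises of the loop rule. Finally,
$w_\gamma(s,Z)\models\Box J_{<\lambda}$ and
$\neg e\wedge J_{<\lambda}\models Z$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:empty}
The empty context covers $\lambda$.
\end{lem}
\begin{proof}
Let $I$ consist of all pairs $i=(p,c)$ of a procedure name and an extended
state. Put $p_i=p$, $Z^i=\Fin(\Call{p},c)$ and
$J^i_\beta=w_\beta(b_p,Z^i)$. Let $\gamma\leq\lambda$ and
$c\models w_\gamma(\Call{p},Z)$. The call step lowers the rank, so
$c\models\Box J^{(p,c)}_{<\gamma}$. Also $Z^{(p,c)}\models Z$. By
consequence and the $\exists$-rule over these $c$, any context that derives
all triples of $\Gamma_\gamma$ covers $\gamma$.

In particular, $\Gamma_\gamma$ covers $\gamma$. Lemma~\ref{lem:cover} then
gives all premises of the call rule. That rule derives every triple of
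$\Gamma_\lambda$ in the empty context, which therefore covers $\lambda$.
\end{proof}

\begin{prop}[Completeness]\label{prop:complete2}
For any $\kappa$, if $\tri{U}{s}{P}$ is not $\kappa$-refutable, then
$\vdash_\kappa\tri{U}{s}{P}$. In particular, this holds if $\tri{U}{s}{P}$
is valid.
\end{prop}
\begin{proof}
Let $K_\gamma$ hold of the extended states that are well-founded, of rank
at most $\gamma$, for the idle successor relation. These ranks are also
below $\lambda$. Since \eqref{eq:ref} fails,
$U\wedge h=\varepsilon\wedge q=\fail(P)$ entails
$w_\lambda(s,K_{<\lambda})$. Lemmata~\ref{lem:cover} and~\ref{lem:empty}
give the first premise of the last rule. The second holds by the definition
of rank. A valid triple is not $\kappa$-refutable, by
Lemma~\ref{lem:truth}.
\end{proof}

\section{The range of the ordinals}\label{sec:ord}

We have shown that $\vdash_\kappa$ derives exactly the triples that are not
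$\kappa$-refutable. A small $\kappa$ thus makes the logic unsound, because
the monitor misses violations. We now find the least $\kappa$ for which it
misses none.

The ordinals $\ck$ and $\delta^1_2$ are the least ones that are not order
types of recursive, respectively $\Delta^1_2$, well-orders on subsets of
$\mathbb{N}$. Both are countable. We use the following standard facts about
the lightface classes~\cite{Mos09,Sac90}.
\begin{enumerate}
\item[(F1)] For suitable decidable $R$ and $R'$, the set
$\{d\mid\exists g\,\forall n\geq1.\,R(d,g|n)\}$ is not $\Pi^1_1$, and the
set $\{d\mid\forall f\,\exists g\,\forall n\geq1.\,R'(d,f|n,g|n)\}$ is not
$\Sigma^1_2$. Here $f,g\in\mathbb{N}^{\mathbb{N}}$, and $g|n$ is the prefix
of length $n$.
\item[(F2)] An arithmetical well-founded tree on $\mathbb{N}$ has rank
below $\ck$ (Spector).
\item[(F3)] A nonempty $\Pi^1_1$ subset of $\mathbb{N}^{\mathbb{N}}$ has a
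$\Delta^1_2$ member (Novikov--Kond\^o--Addison).
\item[(F4)] A set of numbers that is $\Pi^1_1$ relative to a $\Delta^1_2$
set of numbers is $\Delta^1_2$.
\end{enumerate}

\subsection{Upper bounds}

For deterministic programs, the point is that basic formulas are
arithmetical on finite intervals.

\begin{lem}\label{lem:arith}
For any basic $Q$, the formula $j\geq0\wedge Q^{i,j}$ is equivalent, over
all traces, to a first-order formula of arithmetic with the atoms $\at_x$.
\end{lem}
\begin{proof}
By induction on $Q$. Atoms and first-order connectives are immediate. For
chop, the first disjunct is false, and both right endpoints in the second
are nonnegative. For iteration, the body of the fixed point at $(m,j)$
consults $X$ only at pairs $(m',j)$ with $0\leq m'\leq j$. So $(i,j)$ is in
the greatest fixed point iff it is in a finite post-fixed point whose pairs
all have second component $j$. Finite sets can be coded by integers.
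\end{proof}

The connective $\mathit{Last}\,Q$ of \cite{NU15} holds of the last states
of finite traces that satisfy $Q$. Quantifying over codes of finite traces
shows that it is arithmetical for basic $Q$, and so it is available as an
atom.

\begin{prop}\label{prop:upper}
Let $P$ be a closed formula and let $\tri{U}{s}{P}$ be invalid. Then it is
$\delta^1_2$-refutable. If the program is deterministic and $P$ is basic,
then it is $\ck$-refutable.
\end{prop}
\begin{proof}
Fix $\sigma\models U$ and $\tau$ with $(s,\sigma)\ev\tau$ and
$\tau\not\models P$. By Lemma~\ref{lem:refute} there is an
$\omega_1$-refutation on $\tau$. It uses countably many ordinals and only
compares them. We may therefore replace them by natural numbers, ordered by
some well-order $\prec$.

Consider all triples consisting of a well-order $\prec$ on a subset of
$\mathbb{N}$, a maximal computation from $(|s|,\sigma)$, and a refutation
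of $P$ on its state sequence with annotations from $\prec$. We have just
seen that such a triple exists. Being a well-order is $\Pi^1_1$, and the
other conditions are arithmetical, since $\sigma$ is a finite object. By
(F3) there is a $\Delta^1_2$ triple. Its well-order has type below
$\delta^1_2$. Replacing each annotation by its ordinal position gives a
$\delta^1_2$-refutation on a trace of $s$ from $\sigma$.

Now let the program be deterministic and $P$ basic. Then $\tau$ is
computable. We verify the supposition of Lemma~\ref{lem:refute}. Each
$\mu$-subformula of $\fail(P)$ is the dual of the translation of some
$Q^\dagger$ with $Q$ basic. It has no free predicate variables, so the
claims to be considered are its numerical instances. Their operators have
the form
\[
F(X)=\{(m,n)\mid G(m,n)\wedge\forall m'.\,(R_n(m,m')\to X(m',n))\},
\]
where $G$ does not depend on $X$ and $R_n(m,m')$ is
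$m\preceq m'\preceq n\wedge Q^{m,m'}$. As $R_n(m,m')$ requires $m'\geq0$,
Lemma~\ref{lem:arith} shows that it is arithmetical.

Fix $n$, and let $(m,n)$ be in the least fixed point $M$ of $F$. By
fixed-point induction, no infinite $R_n$-path starts at $m$. By (F2), the
tree of $R_n$-paths from $m$ has a rank $\rho(m)<\ck$. We show
$(m,n)\in M^{\rho(m)+1}$ by induction on $\rho(m)$. The condition $G(m,n)$
holds, and each $R_n$-successor $m'$ has $(m',n)\in M$ and
$\rho(m')<\rho(m)$. So each such $(m',n)$ is in $M^{\rho(m)}$, and
$(m,n)\in F(M^{\rho(m)})\subseteq M^{\rho(m)+1}$. As $\rho(m)+1<\ck$, we
are done.
\end{proof}

\subsection{Lower bounds}

One basic postcondition suffices for both lower bounds:
\[
\chain=\bigl(\exists a.\,\sglt{x=a}\chop\finite\chop
\sglt{a<x\wedge a\text{ divides }x}\bigr)^\dagger.
\]
The iterated formula holds only of finite traces with at least one step. So
an infinite trace on which $x$ is positive satisfies $\chain$ iff there are
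positions $0=i_0<i_1<\cdots$ such that the value of $x$ at each properly
divides its value at the next.

\begin{lem}\label{lem:hard}
There are computable sequences $s_d$ of While statements and $s'_d$ of
statements without calls such that
$\{d\mid\tri{x=1}{s_d}{\chain}\text{ is valid}\}$ is not $\Pi^1_1$ and
$\{d\mid\tri{x=1}{s'_d}{\chain}\text{ is valid}\}$ is not $\Sigma^1_2$.
\end{lem}
\begin{proof}
Enumerate the finite sequences of natural numbers effectively, and assign a
different prime to each. Let $\#u$ be the product of the primes of the
nonempty prefixes of $u$. Then $\#\varepsilon=1$, and $\#u$ properly
divides $\#v$ iff $u$ is a proper prefix of $v$.

Take $R$ and $R'$ from (F1). Let $\mathcal{T}_d$ be the tree of all $u$
such that $R(d,u|n)$ for $1\leq n\leq|u|$. The statement $s_d$ runs forever
in rounds. In round $n$ it goes through the first $n$ sequences $u$ and,
for each one in $\mathcal{T}_d$, sets $x$ to $\#u$ by a single assignment.
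All other work is done in scratch variables, which it initializes itself.
This is possible because While computes all recursive functions. Every
value of $x$ codes a node of $\mathcal{T}_d$, and every node is coded
arbitrarily late. So the trace satisfies $\chain$ iff $\mathcal{T}_d$ has
an infinite branch. The first set of the lemma is thus the first set of
(F1).

Let $\mathcal{T}_{d,f}$ be the tree of all $u$ such that $R'(d,f|n,u|n)$
for $1\leq n\leq|u|$. The statement $s'_d$ starts round $n$ by executing
$\Any{y}$ and recording $f(n)=|y|$. It then acts like $s_d$ for the tree
$\mathcal{T}_{d,f}$, skipping sequences longer than $n$. Every run
determines some $f$, and every $f$ arises. The trace satisfies $\chain$ iff
$\mathcal{T}_{d,f}$ has an infinite branch. The second set of the lemma is
thus the second set of (F1).
\end{proof}

\begin{prop}\label{prop:lower}
If $\kappa<\delta^1_2$, then $\vdash_\kappa$ derives an invalid triple
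$\tri{x=1}{s}{\chain}$ in which $s$ has no calls. If $\kappa<\ck$, then $s$
can be taken to be a While statement.
\end{prop}
\begin{proof}
Let $\prec$ be a well-order of type $\kappa$ on a subset of $\mathbb{N}$.
The triple $\tri{x=1}{s}{\chain}$ is $\kappa$-refutable iff there exist a
computation and a sequence of queues that meet a condition arithmetical in
$\prec$. By Propositions~\ref{prop:sound2} and~\ref{prop:complete2}, the
set of $s$ with $\vdash_\kappa\tri{x=1}{s}{\chain}$ is therefore $\Pi^1_1$
relative to $\prec$. If $\kappa<\delta^1_2$, we can take $\prec$ to be
$\Delta^1_2$, and the set is $\Delta^1_2$ by (F4). If $\kappa<\ck$, we can
take $\prec$ to be recursive, and the set is $\Pi^1_1$. By
Lemma~\ref{lem:hard}, derivability and validity differ at some $s'_d$,
respectively some $s_d$. Valid triples are derivable, so the triple in
question is derivable and invalid.
\end{proof}

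Combining the two pairs of soundness and completeness results with
Propositions~\ref{prop:upper} and~\ref{prop:lower}, we obtain the main
theorem.

\begin{thm}\label{thm:main}
For any program with statement $s$, any state predicate $U$, any closed
formula $P$ and any $\kappa\geq\delta^1_2$, the following are equivalent:
\begin{enumerate}
\item $\tri{U}{s}{P}$ is valid;
\item $\tri{U}{s}{P}$ is derivable in the trace-based logic;
\item $\vdash_\kappa\tri{U}{s}{P}$.
\end{enumerate}
For deterministic programs and basic $P$, it suffices that $\kappa\geq\ck$.
Neither bound can be lowered. The equivalence of (1) and (2) holds
constructively and for arbitrary trace predicates $P$.
\end{thm}

\subsection{Discussion}

The lower bounds do not depend on the design of our monitor. Take any
transition system on natural numbers that reads the trace and signals a
violation by running forever. If it is recursive, the programs on which it
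never signals form a $\Pi^1_1$ set. If it is $\Delta^1_2$, they form a
$\Delta^1_2$ set. By Lemma~\ref{lem:hard}, no recursive system is correct
for $\chain$ on all While programs, and no $\Delta^1_2$ system is correct
for it on all nondeterministic programs. The lemma likewise excludes
completeness in Cook's sense, that is, for finite, effectively checkable
derivations with an oracle for true arithmetic. Derivability in such a
calculus is hyperarithmetical, hence $\Pi^1_1$.

Some restriction on auxiliary variables is needed for the elimination of
trace entailment to mean anything. A variable that holds the entire future
trace, like the eternity variables of \cite{Hes05}, would turn trace
entailments into state entailments by a change of notation. Our extended
states consist of finitely many integers and ordinals, and they are updated
by one effective procedure that does not depend on the program. For
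$\kappa=\delta^1_2$ there are only countably many of them, and all variants
take countable values.

\section{Examples}\label{sec:ex}

\subsection{Liveness under recursion}

Consider the procedure with body
\[
b_p\equiv x:=x+1;\ \Any{y};\ \If{y=0}{\Skip}{(\Call{p};\Call{p})}.
\]
It has finite runs, and infinite runs in which some calls return and others
do not.

\begin{prop}
$\tri{x=0}{\Call{p}}{\infinite\to\forall n\geq0.\,\finite\chop\sglt{x=n}\chop\true}$
is derivable in the trace-based logic, constructively.
\end{prop}
\begin{proof}
Let $Q=\dup{\true}\chop\true[x\mapsto x+1]\chop
(\exists n.\,\true[y\mapsto n])\chop\dup{\true}$. Rule rec and
Lemma~\ref{lem:derived} give $\Call{p}:N$, where
$N\models Q\chop(\sglt{\true}\vee(N\chop N))$. Let $N^k$ be the $k$-fold
chop of $N$, with $N^0=\sglt{\true}$, and let $Y=\exists k.\,N^k$. Then
$N^{k+1}\models Q\chop(N^k\vee N^{k+2})$, so
$Y\models\sglt{\true}\vee(Q\chop Y)$. By coinduction
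$N\models Y\models Q^\dagger$. An infinite trace that satisfies $Q^\dagger$
and starts with $x=0$ has $x=n$ at position $4n$, by induction on $n$.
Conclude by consequence.
\end{proof}

The proof never decides whether a call returns.

\subsection{Annotations as variants}

The loop $\While{\true}{x:=2x}$, started with $x=1$, satisfies $\chain$. It
shows how the monitor turns an infinite behavior into a termination
argument. A refutation would have to claim that the iteration fails on the
interval $(0,-1)$, and annotate this claim with an ordinal $\alpha_0$. The
claim expands to a statement about all next cut points, among them
position~$2$. There $x$ has doubled, so the disjunct denying the iterated
formula on $(0,2)$ is false. By the proof of Lemma~\ref{lem:truth}, a
refutation cannot choose it. It must therefore claim failure on $(2,-1)$,
with some $\alpha_1<\alpha_0$. The same happens at positions $4,6,\ldots$,
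which is impossible. So the monitored loop is well-founded, although the
loop itself never stops.

\section{Related work}\label{sec:related}

The semantics, the connectives and the rules for While are due to Nakata
and Uustalu~\cite{NU09,NU15}. Gurov and H\"ahnle~\cite{GH25} describe the
finite traces of recursive programs with chop and least fixed points, and
prove completeness relative to trace entailment.
Proposition~\ref{prop:complete} combines their strongest trace formulas
with the coinductive semantics. Heidler and H\"ahnle~\cite{HH25} give a
sound but incomplete calculus for the entailments of \cite{GH25}. Hofmann
and Chen~\cite{HC14} give a sound and complete type system for infinite
traces of recursive programs, with finite B\"uchi automata as
specifications. Zhang~\cite{Zha26} proves relative completeness for
first-order process logic over finite traces of regular programs. The
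universal quantification in Section~\ref{sec:total} is related to
Kleymann's treatment of auxiliary variables~\cite{Kle99}.

Reducing a trace property to termination of a product with an automaton for
its negation is Vardi's method~\cite{Var91}, developed for recursive
automata. Lotan, Elad, Padon and Shoham~\cite{LEPS26} give such a reduction
for first-order linear temporal logic by means of timers. These are the
closest predecessors of Section~\ref{sec:state}. They concern transition
systems, and Lemma~\ref{lem:hard} shows that $\chain$ is out of reach of
recursive monitors. Kura and Unno~\cite{KU26} transform least fixed points
into greatest ones in order to check validity in first-order fixed-point
logic.

The rules of Figure~\ref{fig:state} and their completeness proof adapt the
total-correctness logics of Apt and Plotkin~\cite{AP86} for unbounded
nondeterminism and of Nipkow~\cite{Nip02} for its combination with
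recursion. Apt and Plotkin showed that termination proofs need exactly the
recursive ordinals. Theorem~\ref{thm:main} answers the analogous question
for the ordinals that a monitor of trace formulas must guess.

Ordinal annotations on least fixed points come from the signatures of
Streett and Emerson~\cite{SE89} and the explicit approximants of Dam and
Gurov~\cite{DG02}. Guessing a ranking piece by piece, so that a
$\Sigma^1_2$ condition becomes the existence of an infinite branch, is
Shoenfield's construction~\cite{Sho61}; our monitor is a tableau version of
it. The same idea underlies Girard's $\Pi^1_2$-logic~\cite{Gir81}. In that
setting, the least well-order that yields an infinite branch is a familiar
invariant (see~\cite{Jeo24}), and bounding such ordinals by the basis
theorem is a standard argument. Sistla~\cite{Sis89} showed that
verification against recursive nondeterministic automata is
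$\Pi^1_2$-complete. Lemma~\ref{lem:hard} finds the same phenomenon in one
fixed formula of the logic of \cite{NU15}.

\section{Conclusions}\label{sec:concl}

The constructive completeness theorem of Nakata and Uustalu extends to
recursion and unbounded nondeterminism. Classically, and for postconditions
in first-order interval logic with fixed points, its trace entailments can
be replaced by conditions on single steps. This requires auxiliary
variables ranging over $\delta^1_2$, or over $\ck$ for deterministic
programs and the original connectives. Our monitor is generic and is not
meant for proofs by hand. We leave open which postconditions admit simpler
monitors, and for which ones the elimination can be made constructive.

\end{document}
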